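\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\bL}{\mathbf L}
\newcommand{\bU}{\mathbf U}
\newcommand{\bE}{\mathbf E}
\newcommand{\bD}{\mathbf D}
\newcommand{\CV}{\mathcal V}
\newcommand{\KK}{K3^{[2]}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\ip}[2]{\langle#1,#2\rangle}

\title{Counting planes in hyperk\"ahler fourfolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the line counting problem from $K3$-surfaces to hyperk\"ahler
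fourfolds, where lines are replaced with planes, and bound the number of planes
for both known deformation types and all polarizations. For the Kummer type,
the sharp bound is $216$. For the $\KK$-type and quasi-polarizations of square
at least~$6$, the sharp bound is $405$; it is attained only by the variety of
lines of the Fermat cubic, and never by a singular model. In square~$4$, the
maximum lies between $480$ and $487$. As a special case, we obtain a computer
free proof of the bound of $405$ planes in a smooth cubic fourfold.
\end{abstract}

\maketitle

\section{Introduction}\label{S.intro}

The maximal number of lines on a smooth polarized $K3$-surface is now known in
most degrees, and Degtyarev and Rams~\cite{DR} have developed a method that
applies to singular models as well (see \S\ref{s.history}). One of the
motivations given in~\cite{DR} is the same problem for hyperk\"ahler manifolds
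of higher dimension. This paper treats dimension four.

A line on a $K3$-surface is a linear Lagrangian subspace, and so is a plane in
a hyperk\"ahler fourfold. A \emph{quasi-polarized fourfold} is a pair $(X,h)$,
where $X$ is a hyperk\"ahler fourfold and $h\in\NS(X)$ is big and nef. It is
\emph{polarized} if $h$ is ample; otherwise, the projective model defined by a
large multiple of~$h$ is singular. We write $h^2=2d$ for the
Beauville--Bogomolov square. A \emph{plane} is a submanifold $P\cong\PP^2$
of~$X$ such that $h|_P=\mathcal O(1)$, and $N(X,h)$ is the number of planes.
Two deformation types of hyperk\"ahler fourfolds are known: the $\KK$-type and
the (generalized) Kummer type.

\begin{theorem}[see \S\ref{S.proof}]\label{th.main}
Let $(X,h)$ be a quasi-polarized fourfold of $\KK$-type, $h^2=2d$. If $d=1$,
then $N(X,h)\le1408$. If $d\ge2$, then
\begin{equation}\label{eq.main}
N(X,h)\le\frac{3840\,d^3}{(d-1)(15d^2-10d+23)}.
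\end{equation}
In particular, $N(X,h)\le405$ whenever $h^2\ge6$. In this range, the equality
holds if and only if $(X,h)$ is the variety of lines of the Fermat cubic
fourfold with its Pl\"ucker polarization. If $h^2=6$ and $h$ contracts a
divisor, then $N(X,h)\le361$.
\end{theorem}

The condition $h^2\ge6$ is necessary for the bound $405$, and
\eqref{eq.main} is nearly sharp for $h^2=4$, too; see Table~\ref{tab.main}.

\begin{theorem}[see \S\ref{S.extreme}]\label{th.examples}
There are polarized fourfolds of $\KK$-type with $h^2=4$ and $N(X,h)\ge480$,
and with $h^2=2$ and $N(X,h)\ge1120$.
\end{theorem}

\begin{table}[ht]
\caption{Planes in fourfolds of $\KK$-type}\label{tab.main}
\begin{tabular}{lccccccc}
\hline
$h^2$       & $2$    & $4$   & $6$   & $8$   & $10$  & $22$  & $\gg0$\\
\hline
upper bound & $1408$ & $487$ & $405$ & $367$ & $344$ & $295$ & $256$\\
example     & $1120$ & $480$ & $405$ &       &       &       &      \\
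\hline
\end{tabular}
\end{table}

For the other deformation type, we find the maximum over all polarizations.

\begin{theorem}[see \S\ref{S.Kummer}]\label{th.Kummer}
A polarized fourfold of Kummer type has at most $216$ planes, and their number
is divisible by~$9$. The bound is attained for $h^2=2$.
\end{theorem}

Together, these statements give a counterpart of the theorem that a smooth
$K3$-surface in a projective space has at most $64$ lines.

\begin{corollary}[see \S\ref{S.proof}]\label{cor.embedded}
A smooth hyperk\"ahler fourfold $X\subset\PP^n$ of either known deformation
type contains at most $487$ planes, and at most $405$ unless $\deg X=48$.
\end{corollary}

\begin{remark}
We have not determined the exact maxima for the $\KK$-type and $h^2\ne6$, and
we do not claim that the bound $361$ is sharp. Nor do we prove that the
polarization with $480$ planes is very ample. No computer is used in the proofs
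of the inequalities or in the examples. The uniqueness in
Theorem~\ref{th.main} is reduced to the case of smooth cubics, for which we
quote the computer aided classification in~\cite{DIO}.
\end{remark}

\subsection{Contents of the paper}
In \S\ref{S.lattices}, we describe the planes in terms of the classes of their
lines. For the $\KK$-type, these classes form a spherical code in $\R^{20}$
whose inner products lie in an arithmetic progression, even if $h$ is not
ample. In \S\ref{S.codes}, we bound the size of such codes. The examples of
Theorem~\ref{th.examples} are built in \S\ref{S.extreme} from the Leech
lattice. The Kummer type is the subject of \S\ref{S.Kummer}, and the proof of
Theorem~\ref{th.main} is completed in \S\ref{S.proof}.

\subsection{History of the problem}\label{s.history}
The bound of $64$ lines on a smooth quartic is due to Segre~\cite{Segre} and
Rams--Sch\"utt~\cite{RS}. Large configurations of lines were classified
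in~\cite{DIS} for quartics and in~\cite{Deg} for other smooth $K3$-surfaces.
In~\cite{DR}, it is shown that a $K3$-octic has at most $36$ lines, and at most
$32$ if it is singular. Our treatment of singular models borrows from~\cite{DR}
the observation that two lines are never separated by a root.

In dimension four, the classes of Lagrangian planes were described by Hassett
and Tschinkel~\cite{HT,HTK} and Bakker~\cite{Bakker}. The only earlier bound on
their number known to us is the theorem of Degtyarev, Itenberg, and
Ottem~\cite{DIO}: a smooth cubic fourfold has at most $405$ planes, with
equality for the Fermat cubic only. In our terms, it concerns one of the two
families with $h^2=6$. It is proved by a computer search in the Niemeier
lattices, which gives more than our method does for cubics: a list of all those
with over $350$ planes. The same paper bounds by $302$ the number of planes in
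a nodal cubic.

Our upper bounds are instances of the linear programming method of Delsarte,
Goethals, and Seidel~\cite{DGS}. Elkies~\cite{Elkies} used positivity of this
kind to count lines on surfaces. The passage between the N\'eron--Severi and
Niemeier lattices follows Kond\=o~\cite{Kondo} and~\cite{DIO}. The two
sublattices of the Leech lattice used in \S\ref{S.extreme} are those fixed by
the groups $2^4{:}A_6$ and $L_3(4)$. Fourfolds with these symmetries appear
in~\cite{HM,Wawak}; to our knowledge, their planes have not been counted.

\subsection{Common notation and conventions}
The ground field is~$\C$. The root lattices $\bD_4$, $\bE_8$ and the Leech
lattice~$\Lambda$ are positive definite. We denote by $\bU$ the hyperbolic
plane, by $[a]$ the lattice generated by a vector of square~$a$, by $L(-1)$ the
lattice~$L$ with the opposite form, and by $L^\vee$ the dual lattice. On a
fourfold, $\alpha\cdot\beta$ and $\alpha^2$ refer to the Beauville--Bogomolov
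form, whereas intersection numbers are written as integrals.

\section{Lattices and planes}\label{S.lattices}

\subsection{Hyperk\"ahler fourfolds \textup{(see \cite{Huybrechts})}}\label{s.HK}
Let $X$ be a projective hyperk\"ahler fourfold of one of the two known types,
and let $\bL:=H^2(X;\Z)$. We attach to~$X$ the following data:
\[
\begin{array}{llccc}
\text{type}&\bL&b&\gamma&\kappa\\\hline
\KK&3\bU\oplus2\bE_8(-1)\oplus[-2]&23&1&5/2\\
\text{Kummer}&3\bU\oplus[-6]&7&3&3/2
\end{array}
\]
Here, $b$ is the rank of~$\bL$ and $\gamma$ is the constant in the Fujiki
relation
\begin{equation}\label{eq.Fujiki}
\int_X\alpha_1\alpha_2\alpha_3\alpha_4=\gamma\bigl(
(\alpha_1\cdot\alpha_2)(\alpha_3\cdot\alpha_4)+
(\alpha_1\cdot\alpha_3)(\alpha_2\cdot\alpha_4)+
(\alpha_1\cdot\alpha_4)(\alpha_2\cdot\alpha_3)\bigr).
\end{equation}
We identify $H_2(X;\Z)$ with $\bL^\vee\subset\bL\otimes\Q$ and let
$A(X):=\bL^\vee\cap(\NS(X)\otimes\Q)$. A \emph{wall class} is a class
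$R\in A(X)$ with $-\kappa\le R^2<0$. Thus, $R^2\in\{-\frac12,-2,-\frac52\}$ for
the $\KK$-type and $R^2\in\{-\frac16,-\frac23,-\frac32\}$ for the Kummer type.
The hyperplanes~$R^\perp$ are locally finite in the positive cone. The
discriminant form of~$\bL$ shows that, in both cases,
\begin{equation}\label{eq.coset}
\text{each class of square $-\kappa$ represents the only element of order $2$
in $\bL^\vee\!/\bL$}.
\end{equation}

We use the following known results.
\begin{enumerate}
\renewcommand{\theenumi}{F\arabic{enumi}}
\item\label{F.line}
A submanifold $P\cong\PP^2$ of~$X$ is Lagrangian, and the class $\ell_P$ of a
line in~$P$ has square~$-\kappa$ \cite{HT,HTK}. The submanifold~$P$ persists
under the small deformations of~$X$ that keep $\ell_P$ of type $(1,1)$
\cite{Voisin}.
\item\label{F.ample}
The ample cone is a connected component of the complement, in the positive
cone, of the hyperplanes orthogonal to the wall classes. See
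\cite{BHT,Mongardi} or \cite[Theorem~5.1]{DM} for the $\KK$-type and
\cite{Yoshioka,MTW} for the Kummer type.
\item\label{F.period}
Let $h\in\bL$, $h^2>0$, and let $\Omega\subset h^\perp\otimes\R$ be a positive
definite $2$-plane. Assume that no $R\in\bL^\vee$ with $-\kappa\le R^2<0$ is
orthogonal to both $h$ and~$\Omega$. Then there is a marked fourfold~$X$ with
$\NS(X)=\bL\cap\Omega^\perp$ on which $h$ is ample. This follows from the
surjectivity of the period map, \eqref{F.ample}, and the chamber structure of
the positive cone \cite{Huybrechts,MarkmanS}.
\item\label{F.contraction}
Let $\varphi\colon X\to\bar X$ be a birational morphism onto a normal
projective variety. If $\varphi$ contracts no divisor, its exceptional locus is
a disjoint union of copies of~$\PP^2$ \cite{WW}. If $\varphi$ contracts a prime
divisor~$E$, then $\varphi(E)$ is a surface. Near its general point, $\varphi$
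is the product of the minimal resolution of a Du Val singularity and a smooth
symplectic surface \cite{Namikawa,Kaledin}. In particular, $E$ contains a
contracted curve~$C$ with $E\cdot C\ge-2$, and no Lagrangian surface in~$E$
dominates $\varphi(E)$.
\item\label{F.root}
Let $X$ be of $\KK$-type, and call a class $e\in\NS(X)$ with $e^2=-2$ a
\emph{root}. Each root has a nonzero multiple which is effective, and the class
of each prime divisor of negative square is a multiple of a root
\cite{MarkmanP}.
\end{enumerate}
A big and nef class on~$X$ is semiample by the base point free theorem. By
\emph{its contraction} we mean the morphism defined by a sufficiently divisible
multiple.

\subsection{Planes in polarized fourfolds}
Let
\[
\mathcal F(X,h):=\bigl\{\ell\in A(X)\bigm|\ell^2=-\kappa,\ \ell\cdot h=1\bigr\}.
\]
This set is finite, as $h^\perp\subset\NS(X)$ is negative definite. By
\eqref{F.line}, it contains the class $\ell_P$ of each plane~$P$.

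\begin{proposition}\label{prop.planes}
Assume that $h$ is ample, and let $\ell\in\mathcal F(X,h)$. The number of
planes~$P$ with $\ell_P=\ell$ equals $1$ for the $\KK$-type and $9$ for the
Kummer type.
\end{proposition}

\begin{proof}
The class $h':=h+\ell/\kappa$ is orthogonal to~$\ell$, has square
$2d+1/\kappa$, and lies in the positive cone. Let $R$ be a wall class with
$k:=R\cdot h>0$; note that $k$ is an integer. Write $R=k\ell+w$, so that
$w\cdot h=0$. Then
\[
2k\kappa\,(h'\cdot R)=2k\,(\ell\cdot w)=R^2+\kappa k^2-w^2
\ge\kappa(k^2-1)-w^2\ge0,
\]
and $h'\cdot R=0$ only if $R=\ell$. By \eqref{F.ample}, $h'$ is an interior
point of a facet of the nef cone, and this facet spans $\ell^\perp$. Hence, all
rational classes $h''\in\ell^\perp$ close to~$h'$ have the same nontrivial
contraction~$\varphi$, and $\varphi$ contracts precisely the curves
proportional to~$\ell$.

Assume that $\varphi$ contracts a prime divisor~$E$. Then
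$\int_Eh''h''h''=0$, so that $E\cdot h''=0$ for all these~$h''$,
see~\eqref{eq.Fujiki}. Thus, $E=a\ell$. The number $a=E\cdot h$ is a positive
integer, and $a\ge2$ since $\ell\notin\bL$. Likewise, any contracted curve~$C$
is a positive integral multiple of~$\ell$. Hence, $E\cdot C\le-2\kappa\le-3$,
contrary to \eqref{F.contraction}. It follows that the exceptional locus
consists of $m\ge1$ disjoint copies $P_1,\ldots,P_m$ of~$\PP^2$. By
\eqref{F.line}, $\ell_{P_i}=\ell$ for each~$i$. Conversely, any plane with
$\ell_P=\ell$ is contracted and, hence, is one of the~$P_i$.

To find~$m$, let $\theta\in H^4(X;\Q)$ be the image of the tensor dual to the
Beauville--Bogomolov form. By~\eqref{eq.Fujiki},
$\int_X\theta\alpha\beta=\gamma(b+2)(\alpha\cdot\beta)$ for
$\alpha,\beta\in\bL$. Therefore, the class
\[
\pi:=\frac1{2\gamma}\Bigl(\ell\cup\ell+\frac{\kappa}{b+2}\,\theta\Bigr)
\]
satisfies $\int_X\pi\alpha\beta=(\ell\cdot\alpha)(\ell\cdot\beta)
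=\int_{P_i}\alpha\beta$. In particular,
\[
\int_X\pi\pi=\int_{P_i}\pi=\frac{\kappa^2(b+1)}{2\gamma(b+2)},
\]
which equals $3$ for the $\KK$-type and $\frac13$ for the Kummer type. The real
$(2,2)$-class $\eta:=\sum[P_i]-m\pi$ is orthogonal to all products
$\alpha\beta$, so it is primitive by Poincar\'e duality. Each $P_i$ has normal
bundle $\Omega_{\PP^2}$ and self-intersection~$3$. By the Hodge--Riemann
relations,
\[
0\le\int_X\eta\eta=3m-m^2\int_X\pi\pi.
\]
Thus, $m=1$ for the $\KK$-type and $m\le9$ for the Kummer type.

A fourfold of Kummer type admits a faithful action of $(\Z/3)^4$ which is
trivial on~$H^2$, see \cite[\S2]{HTK}. This action is symplectic and permutes
the~$P_i$. An element fixing $P_1$ pointwise acts trivially on the tangent
bundle of~$P_1$ and on its dual, the normal bundle. Having finite order, it is
the identity. Thus, the stabilizer of~$P_1$ embeds into
$\operatorname{PGL}(3,\C)$, which has no subgroup $(\Z/3)^3$. Hence, $m\ge9$.
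\end{proof}

\subsection{Singular models}\label{s.singular}
In this subsection, $(X,h)$ is a quasi-polarized fourfold of $\KK$-type. We let
\[
c:=\frac1{2d},\qquad r:=\frac52+c.
\]
If $h$ is not ample, some classes in $\mathcal F(X,h)$ may fail to come from
planes. The next two lemmas control those that do.

\begin{lemma}\label{lem.injective}
Distinct planes $P\ne P'$ have distinct classes $\ell_P\ne\ell_{P'}$.
\end{lemma}

\begin{proof}
Assume that $\ell_P=\ell_{P'}=\ell$. Let $X'$ be a very general small
deformation of~$X$ keeping $h$ and $\ell$ of type $(1,1)$, so that
$\NS(X')\otimes\Q=\Q h+\Q\ell$. By \eqref{F.line}, $P$ and $P'$ deform to two
distinct planes in~$X'$. A multiple of~$h$ is base point free and has no higher
cohomology on~$X$, so it stays base point free on~$X'$. Thus, $X'$ is
projective and $h$ is big and nef on~$X'$.

Let $R$ be a wall class on~$X'$ orthogonal to~$h$. It is proportional to
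$\ell-ch$, which has square~$-r$. Hence, $(2R\cdot\ell)^2=4r\,|R^2|$. Since
$\frac52<r\le3$, the right hand side lies in $(5,6]$, $(20,24]$, or $(25,30]$.
This is impossible, as $2R\cdot\ell\in\Z$. By \eqref{F.ample}, $h$ is ample
on~$X'$, and we obtain a contradiction to Proposition~\ref{prop.planes}.
\end{proof}

\begin{lemma}\label{lem.separating}
Let $e$ be a root orthogonal to~$h$. Then either $\ell_P\cdot e\ge0$ for all
planes~$P$, or $\ell_P\cdot e\le0$ for all planes~$P$.
\end{lemma}

\begin{proof}
By \eqref{F.root}, some nonzero multiple of~$e$ is an effective divisor. Since
$h$ is nef, \eqref{eq.Fujiki} implies that $\int_Ehhh=0$ for each
component~$E$ of this divisor. Thus, $E$ is contracted by the
contraction~$\varphi$ of~$h$. The restriction of~$\varphi$ to a plane~$P$ is
finite. If $P$ were contained in~$E$, it would dominate the surface
$\varphi(E)$, contrary to \eqref{F.contraction}. Hence, $\ell_P\cdot E\ge0$.
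\end{proof}

\begin{corollary}\label{cor.products}
For any two planes $P\ne P'$, one has
$\ell_P\cdot\ell_{P'}\in\{-\frac12,\frac12,\frac32,\frac52,\ldots\}$.
\end{corollary}

\begin{proof}
By \eqref{eq.coset} and Lemma~\ref{lem.injective}, $e:=\ell_P-\ell_{P'}$ is a
nonzero class in $\NS(X)$, and $e\cdot h=0$. Hence,
$e^2=-5-2\,\ell_P\cdot\ell_{P'}$ is even and negative. If $e^2=-2$, then
$\ell_P\cdot e=-1$ and $\ell_{P'}\cdot e=1$, contrary to
Lemma~\ref{lem.separating}. Thus, $e^2\le-4$.
\end{proof}

\section{Spherical codes}\label{S.codes}

We keep the assumptions and notation of \S\ref{s.singular}. Let $W$ be the
orthogonal complement of~$h$ in $H^{1,1}(X;\R)$. With the form
$\ip vw:=-v\cdot w$, it is a Euclidean space of dimension~$20$. Consider the set
\[
\CV:=\bigl\{\ell_P-ch\bigm|\text{$P$ is a plane}\bigr\}\subset W.
\]
By Lemma~\ref{lem.injective}, it has $N:=N(X,h)$ elements. By
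Corollary~\ref{cor.products}, for $v\ne w$ in~$\CV$,
\begin{equation}\label{eq.code}
\ip vv=r,\qquad
\ip vw\in\bigl\{c+\tfrac12,\ c-\tfrac12,\ c-\tfrac32,\ c-\tfrac52,\ \ldots\bigr\}.
\end{equation}

\subsection{Harmonic tensors \textup{(see \cite{DGS})}}
For $v\in W$, let $v^{(k)}$ be the orthogonal projection of $v^{\otimes k}$ to
the space of traceless symmetric tensors. The products
$G_k(v,w):=\ip{v^{(k)}}{w^{(k)}}$ are the monic Gegenbauer polynomials. In terms
of $y:=\ip vw$ and $s:=\ip vv\ip ww$, in dimension $20$ they are
\[
G_1=y,\quad G_2=y^2-\frac s{20},\quad G_3=y^3-\frac{3s}{22}\,y,\quad
G_4=y^4-\frac s4\,y^2+\frac{s^2}{176}.
\]
Letting $\sigma_k:=\sum_{v\in\CV}v^{(k)}$, we have
\begin{equation}\label{eq.positive}
\sum_{v,w\in\CV}G_k(v,w)=\|\sigma_k\|^2\ge0.
\end{equation}
The same inequality holds for any subset of~$\CV$.

\subsection{The case $h^2\ge4$}

\begin{proposition}\label{prop.bound}
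If $d\ge2$, then \eqref{eq.main} holds. If it is an equality, then
$\sigma_1$, $\sigma_2$, and $\sigma_3$ vanish.
\end{proposition}

\begin{proof}
Consider the polynomial
\[
p(y):=\bigl(y-c-\tfrac12\bigr)\bigl(y-c+\tfrac12\bigr)\bigl(y-c+\tfrac32\bigr).
\]
We have $p(r)=24$ and, by~\eqref{eq.code}, $p(\ip vw)\le0$ for $v\ne w$
in~$\CV$. Expanding,
\[
p(y)=y^3+3\bigl(\tfrac12-c\bigr)y^2+\bigl(3c^2-3c-\tfrac14\bigr)y
-\bigl(\tfrac14-c^2\bigr)\bigl(\tfrac32-c\bigr).
\]
For $s=r^2$, this takes the form $p=G_3+f_2G_2+f_1G_1+f_0$, where
\[
f_2=\frac{3-6c}2,\quad
f_1=\frac{276c^2-204c+53}{88},\quad
f_0=\frac{(1-2c)(92c^2-20c+15)}{160}.
\]
All three coefficients are positive for $0<c\le\frac14$. Summing over
$\CV\times\CV$ and using~\eqref{eq.positive}, we obtain
\begin{equation}\label{eq.LP}
\|\sigma_3\|^2+f_2\|\sigma_2\|^2+f_1\|\sigma_1\|^2\le24N-f_0N^2.
\end{equation}
Both statements follow, as $24/f_0$ is the right hand side of~\eqref{eq.main}.
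\end{proof}

For $h^2=6$, we have $r=\frac83$ and
\begin{equation}\label{eq.six}
p(y)=y^3+y^2-\tfrac23y-\tfrac8{27},\qquad
f_2=1,\quad f_1=\tfrac{10}{33},\quad f_0=\tfrac8{135}.
\end{equation}
A root orthogonal to~$h$ confines $\CV$ to a half-space, which forces the left
hand side of~\eqref{eq.LP} to be large.

\begin{proposition}\label{prop.root}
If $h^2=6$ and there is a root orthogonal to~$h$, then $N\le361$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem.separating}, we can choose the sign of the root~$e$ so that
the integer $y=\ip ve$ is nonnegative for each $v\in\CV$. Since
$y^2\le s=\frac{16}3$, we have $y\in\{0,1,2\}$. Hence,
\[
0=y(y-1)(y-2)=G_3(v,e)-3G_2(v,e)+\tfrac{30}{11}G_1(v,e)-\tfrac45.
\]
Summing over~$\CV$, we get
\[
\tfrac45N=\ip{\sigma_3}{e^{(3)}}-3\ip{\sigma_2}{e^{(2)}}
+\tfrac{30}{11}\ip{\sigma_1}{e}.
\]
The squared norms of $e^{(3)}$, $e^{(2)}$, $e$ are $\frac{76}{11}$,
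$\frac{19}5$, $2$, respectively. By the Cauchy--Schwarz inequality,
\eqref{eq.LP}, and~\eqref{eq.six},
\[
\frac{16}{25}N^2
\le\Bigl(\frac{76}{11}+\frac{171}5+\frac{540}{11}\Bigr)
\Bigl(24N-\frac8{135}N^2\Bigr)
=\frac{451}5\Bigl(24N-\frac8{135}N^2\Bigr).
\]
Thus, $\bigl(\frac8{135}+\frac{16}{2255}\bigr)N\le24$, which implies $N<362$.
\end{proof}

\subsection{The case $h^2=2$}
Here $f_0=0$, and we need a polynomial of degree four.

\begin{proposition}\label{prop.two}
If $h^2=2$, then $N\le1408$.
\end{proposition}

\begin{proof}
By~\eqref{eq.code}, the vectors in~$\CV$ have square~$3$ and pairwise products
in $\{1,0,-1,-2,-3\}$. Call $v,v'\in\CV$ \emph{opposite} if
$\ip v{v'}\le-2$. In this case, $e:=v+v'$ lies in $\NS(X)$, see~\eqref{eq.coset},
and either $e=0$ or $e$ is a root with $\ip ev=1$. By
Lemma~\ref{lem.separating}, $\ip ew\ge0$ for all $w\in\CV$. If $w$ is also
opposite to~$v$, this gives $\ip{v'}w\ge2$, so that $w=v'$.

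Thus, the opposite pairs are disjoint. Removing one vector from each, we obtain
a subset of $n\ge N/2$ vectors with pairwise products in $\{0,\pm1\}$. For
$s=9$,
\[
y^4-y^2=G_4+\tfrac54G_2+\tfrac9{88}.
\]
Summing over the ordered pairs in this subset, we get $72n\ge\frac9{88}n^2$,
that is, $n\le704$.
\end{proof}

\section{A few extreme cases}\label{S.extreme}

In this section, we prove Theorem~\ref{th.examples}.

\subsection{The Leech lattice \textup{(see \cite[Chapters 4 and 10]{CS})}}\label{s.Leech}
We realize $\Lambda$ in $\Z^{24}$ with the form $\frac18\sum x_i^2$. Its
minimal square is~$4$. The minimal vectors are $(\pm4,\pm4,0^{22})$, the
vectors $(\pm2^8,0^{16})$ supported on an octad of the Golay code and having an
even number of minus signs, and the vectors obtained from $(-3,1^{23})$, with
$-3$ in any position, by changing the signs on a codeword.

Two positions lie in $77$ octads, and three positions lie in $21$. Each
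$4$-subset of an octad~$O$ is the intersection of~$O$ with exactly $24$
dodecads. (It is cut out by $2^{12}/2^7=32$ codewords, of which four have
weight~$8$ and four have weight~$16$.)

The lattice $\bE_8$ consists of the vectors in $\Z^8\cup(\Z+\frac12)^8$ with
even sum of the coordinates. We fix two of its roots,
\[
\rho:=(1,1,0,0,0,0,0,0),\qquad\nu:=(1,0,1,0,0,0,0,0),\qquad\rho\cdot\nu=1.
\]

\subsection{From lattices to fourfolds}

\begin{lemma}\label{lem.gluing}
Let $T\subset\bE_8$ be a primitive sublattice of rank~$4$ orthogonal to~$\nu$,
and let $T\hookrightarrow\Lambda$ be an isometric embedding. Let $\tau$ be the
projection of~$\rho$ to $T\otimes\Q$. Assume that, for some integer $d\ge1$,
\begin{enumerate}
\item $2d\tau\in T$ and $\tau^2=\frac32-\frac1{2d}$;
\item there is a vector $\xi\in\bE_8$ orthogonal to~$T$ with $\xi\cdot\nu=1$.
\end{enumerate}
Then there is a polarized fourfold $(X,h)$ of $\KK$-type with $h^2=2d$ such
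that $N(X,h)$ is at least the number of minimal vectors of~$\Lambda$ whose
projection to $T\otimes\Q$ is~$\tau$.
\end{lemma}

\begin{proof}
Let $\Pi:=T^\perp\subset\bE_8$ and $K:=T^\perp\subset\Lambda$. The diagonal copy
$\Delta$ of~$T$ in $\bE_8\oplus\Lambda(-1)$ is primitive and isotropic. Hence,
$M:=\Delta^\perp/\Delta$ is even and unimodular, of signature $(4,20)$. The
lattice $\Delta^\perp$ consists of the pairs $(x,u)$ with equal projections to
$T\otimes\Q$. The other two projections define an isometric embedding
\[
M\hookrightarrow\bigl(\Pi\oplus K(-1)\bigr)\otimes\Q,\qquad
(x,u)\mapsto x_\Pi+u_K.
\]
Clearly, $\Pi\subset M$. Furthermore, $M\cap(K\otimes\Q)=K$: if $x_\Pi=0$, then
$x\in T$ by the primitivity, and $u_K=u-x\in K$.

All vectors of square~$2$ in~$M$ are equivalent under its isometries.
Therefore, $\nu^\perp\subset M$ is the lattice~$\bL$ of the $\KK$-type, and
$\bL^\vee$ is the projection of~$M$ along~$\nu$. Let
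\[
h:=2d\bigl(\rho-\tau-\tfrac12\nu\bigr)\in\Pi\cap\bL,\qquad
h^2=4d^2\bigl(2-\tau^2-\tfrac12\bigr)=2d,
\]
and let $\Omega$ be the orthogonal complement of $\nu$ and~$h$ in
$\Pi\otimes\R$. A class $R\in\bL^\vee$ orthogonal to $h$ and~$\Omega$ lies in
$K\otimes\Q$, and $R+\frac k2\nu\in M$ for some integer~$k$. Multiplying
by~$\xi$, we see that $k$ is even. Hence, $R\in K(-1)$, so that $R=0$ or
$R^2\le-4$. By \eqref{F.period}, there is a polarized fourfold $(X,h)$ with
$\NS(X)\otimes\Q=\Q h+K\otimes\Q$.

Let $u\in\Lambda$ be a minimal vector with projection~$\tau$. The projection of
$(\rho,u)\in M$ along~$\nu$ is the class $\ell=\frac1{2d}h+u_K\in A(X)$. We have
$\ell\cdot h=1$ and $\ell^2=\frac1{2d}-(4-\tau^2)=-\frac52$. Distinct
vectors~$u$ give distinct classes, and Proposition~\ref{prop.planes} applies.
\end{proof}

\subsection{A fourfold with $480$ planes}
Order the coordinates of~$\Lambda$ so that the first eight form an octad, and
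group them as $2+6+16$. Let $T$ be spanned by the following vectors:
\[
\begin{array}{lll}
&\text{in $\bE_8$}&\text{in $\Lambda$}\\\hline
t_1&(0,2,0,0,0,0,0,0)&(4,4;\,0^6;\,0^{16})\\
t_2&(1,0,-1,1,1,0,0,0)&(4,-4;\,0^6;\,0^{16})\\
t_3&(0,1,0,1,-1,1,0,0)&(2,2;\,2^6;\,0^{16})\\
t_4&\frac12(-1,-1,1,-1,-1,3,1,-1)&(-3,1;\,1^6;\,1^{16})
\end{array}
\]
In both columns, $t_i^2=4$ and
\[
t_1\cdot t_2=t_2\cdot t_3=0,\quad t_1\cdot t_3=2,\quad t_1\cdot t_4=-1,\quad
t_2\cdot t_4=-2,\quad t_3\cdot t_4=1.
\]
To check the primitivity, assume that $\sum a_it_i\in\bE_8$. The seventh
coordinate shows that $a_4\in\Z$. After subtracting $a_4t_4$, all coordinates
are integers, and the first and sixth ones give $a_2,a_3\in\Z$. Finally,
$a_1t_1\in\bE_8$ implies $a_1\in\Z$. The other hypotheses of
Lemma~\ref{lem.gluing} hold with
\[
d=2,\qquad\tau=\tfrac12t_1+\tfrac14t_2,\qquad\xi=(1,0,0,-1,0,1,-1,2).
\]

In the coordinates of~$\Lambda$, we have $\tau=(3,1;0^6;0^{16})$. A vector has
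projection~$\tau$ if and only if it starts with $(3,1)$ and its coordinates sum
to zero in each of the other two groups. Change the signs of~$t_4$ on a dodecad
that meets the octad in the first position and in three of the six positions of
the second group. This dodecad has eight positions in the third group, so the
resulting minimal vector has projection~$\tau$. The number of such dodecads is
$\binom63\cdot24=480$.

\subsection{A fourfold with $1120$ planes}
Now group the coordinates of~$\Lambda$ as $3+21$, and let $T$ be spanned by
\[
\begin{array}{lll}
&\text{in $\bE_8$}&\text{in $\Lambda$}\\\hline
t_1&(0,2,0,0,0,0,0,0)&(4,-4,0;\,0^{21})\\
t_2&(0,1,0,1,1,1,0,0)&(4,0,-4;\,0^{21})\\
t_3&(0,0,0,1,1,0,1,1)&(4,4,0;\,0^{21})\\
t_4&(0,0,0,1,0,1,1,-1)&(1,1,-3;\,1^{21})
\end{array}
\]
In both columns, $t_i^2=4$ and
\[
t_1\cdot t_3=t_1\cdot t_4=0,\quad
t_1\cdot t_2=t_2\cdot t_3=t_2\cdot t_4=2,\quad t_3\cdot t_4=1.
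\]
A vector $\sum a_it_i\in\bE_8$ has integral coordinates, since the first one
is~$0$. The fourth, fifth, and sixth coordinates give $a_2,a_3,a_4\in\Z$, and
then $a_1\in\Z$. Thus, $T$ is primitive, and Lemma~\ref{lem.gluing} applies
with
\[
d=1,\qquad\tau=\tfrac12t_1,\qquad\xi=(1,0,0,-2,1,1,1,0).
\]
There are $77-21=56$ octads containing the first two positions but not the
third. Each of them supports $\binom63=20$ minimal vectors of the form
$(2,-2,0;\,2^3,(-2)^3,0^{15})$, and all these vectors have projection~$\tau$.
This gives $1120$ planes and completes the proof of
Theorem~\ref{th.examples}.\qed

\section{Fourfolds of Kummer type}\label{S.Kummer}

In this section, we prove Theorem~\ref{th.Kummer}. By
Proposition~\ref{prop.planes}, a polarized fourfold of Kummer type has exactly
$9\,|\mathcal F(X,h)|$ planes. We need to show that the maximal size of
$\mathcal F(X,h)$ is~$24$.

\subsection{The upper bound}
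Define $W$ as in \S\ref{S.codes}; this time, $\dim W=4$. For
$\ell\in\mathcal F(X,h)$, the vector $v=\ell-\frac1{2d}h\in W$ has
$\ip vv=\frac32+\frac1{2d}\le2$. By~\eqref{eq.coset}, the difference of two such
vectors lies in the even lattice~$\bL$, so its squared length is at least~$2$.
Hence, all pairwise angles are at least $60^\circ$. The kissing number in
dimension four is $24$, see~\cite{Musin}; thus, $|\mathcal F(X,h)|\le24$.

\subsection{A fourfold with $216$ planes}
Let $x_i,y_i$, $i=0,1,2$, be standard bases of the three copies of~$\bU$, and
let $\delta$ generate $[-6]$. The class $h:=2x_0+2y_0-\delta$ has square~$2$,
and $\frac12h\in\bL^\vee$. The vectors
\[
x_0-y_0+y_1+y_2,\qquad\delta-2x_0-y_0,\qquad x_1-y_1,\qquad x_2-y_2
\]
are orthogonal to~$h$ and generate a lattice $K\cong\bD_4(-1)$. The orthogonal
complement $\Omega$ of $h$ and~$K$ in $\bL\otimes\R$ is a positive definite
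$2$-plane. A class in~$\bL^\vee$ orthogonal to $h$ and~$\Omega$ lies
in~$K^\vee$. Its square is an integer, so it is not a wall class. By
\eqref{F.period}, there is a polarized fourfold $(X,h)$ with $K\subset\NS(X)$.
Each of the $24$ vectors $v\in K$ of square~$-2$ gives a class
$\frac12h+v\in\mathcal F(X,h)$.\qed

\section{Proof of Theorem~\ref{th.main}}\label{S.proof}

\subsection{The bounds}
The first two bounds are given by Propositions~\ref{prop.two}
and~\ref{prop.bound}. The right hand side of~\eqref{eq.main} equals
\[
\frac{3840}{15-25t+33t^2-23t^3},\qquad t=\frac1d,
\]
and the denominator is strictly decreasing in~$t$. Hence, the bound is strictly
decreasing in~$d$; its value at $d=3$ is $405$. If $h$ contracts a prime
divisor~$E$, then $E\cdot h=0$ by~\eqref{eq.Fujiki}, and so $E^2<0$. By
\eqref{F.root}, there is a root orthogonal to~$h$. For $h^2=6$,
Proposition~\ref{prop.root} then gives $N\le361$.

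\subsection{The case of equality}
Assume that $h^2\ge6$ and $N=405$. Then $h^2=6$ and, by
Proposition~\ref{prop.bound}, the tensors $\sigma_1,\sigma_2,\sigma_3$ vanish.
The first of these conditions reads
\[
\sum_P\ell_P=\tfrac{135}2h.
\]
Hence, $\frac12h\in\bL^\vee$. This class has square $\frac32$, so it is not
in~$\bL$. The product of two classes in $\bL^\vee\smallsetminus\bL$ lies in
$\frac12+\Z$; therefore, any wall class orthogonal to~$h$ lies in~$\bL$ and is
a root. Such roots are excluded by Proposition~\ref{prop.root}, and $h$ is
ample by \eqref{F.ample}.

Next, we show that there is no class $\epsilon\in A(X)$ with
$\epsilon^2=-\frac12$ and $\epsilon\cdot h=1$. Given such a class, let
$w:=\epsilon-\frac16h\in W$, so that $\ip ww=\frac23$. For each $v\in\CV$, we
have $\ip vw\in\frac23+\Z$ and $|\ip vw|\le\frac43$. Thus, $\ip vw$ is one of
the three zeros $\frac23,-\frac13,-\frac43$ of the polynomial~$p$
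in~\eqref{eq.six}. On the other hand, the vanishing of
$\sigma_1,\sigma_2,\sigma_3$ gives
\[
\sum_{v\in\CV}p(\ip vw)
=N\Bigl(\frac1{20}\cdot\frac83\cdot\frac23-\frac8{27}\Bigr)\ne0,
\]
a contradiction.

A polarized fourfold of $\KK$-type with $h^2=6$, $\frac12h\in\bL^\vee$, and no
class~$\epsilon$ as above is the variety of lines $F(Y)$ of a smooth cubic
$Y\subset\PP^5$. This is the theorem of Laza and
Looijenga~\cite{Laza,Looijenga}, combined with~\cite{BD} and the polarized
Torelli theorem~\cite{MarkmanS}; see also~\cite{DM}. (The two divisors omitted
by the period map of smooth cubics correspond to the classes~$\epsilon$ and to
the roots orthogonal to~$h$.)

A plane in the Grassmannian consists either of the lines in a plane or of the
lines through a point in a $3$-space. Since a smooth cubic fourfold contains no
$3$-space, the planes in $F(Y)$ are in a bijection with those in~$Y$. Thus, $Y$
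has $405$ planes, and it is the Fermat cubic by \cite[Theorem~1.1]{DIO}.
Conversely, the Fermat cubic has $15\cdot3^3=405$ planes: one splits the six
coordinates into three pairs and sets the ratio in each pair equal to a cube
root of~$-1$.\qed

\subsection{Proof of Corollary~\ref{cor.embedded}}
For the Kummer type, the statement follows from Theorem~\ref{th.Kummer}. For the
$\KK$-type, we have $\deg X=12d^2$ and $\dim H^0(X,h)=\binom{d+3}2$. If $d=1$,
then $X$ would be a smooth hypersurface of degree~$12$ in~$\PP^5$, whose
canonical class is not trivial. Hence, $d\ge2$, and Theorem~\ref{th.main} gives
the bound $487$ for $d=2$ and $405$ for $d\ge3$.\qed

\begin{thebibliography}{99}

\bibitem{Bakker} B.~Bakker, \emph{A classification of Lagrangian planes in
holomorphic symplectic varieties}, J. Inst. Math. Jussieu \textbf{16} (2017).

\bibitem{BHT} A.~Bayer, B.~Hassett, and Yu.~Tschinkel, \emph{Mori cones of
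holomorphic symplectic varieties of K3 type}, Ann. Sci. \'Ec. Norm. Sup\'er.
\textbf{48} (2015).

\bibitem{BD} A.~Beauville and R.~Donagi, \emph{La vari\'et\'e des droites d'une
hypersurface cubique de dimension~4}, C. R. Acad. Sci. Paris \textbf{301}
(1985).

\bibitem{CS} J.~H.~Conway and N.~J.~A.~Sloane, \emph{Sphere packings, lattices
and groups}, Springer, 1988.

\bibitem{DM} O.~Debarre and E.~Macr\`i, \emph{On the period map for polarized
hyperk\"ahler fourfolds}, Int. Math. Res. Not. (2019), arXiv:1704.01439.

\bibitem{Deg} A.~Degtyarev, \emph{Lines on smooth polarized $K3$-surfaces},
Discrete Comput. Geom. \textbf{62} (2019).

\bibitem{DIO} A.~Degtyarev, I.~Itenberg, and J.~C.~Ottem, \emph{Planes in cubic
fourfolds}, Algebr. Geom. \textbf{10} (2023), arXiv:2105.13951.

\bibitem{DIS} A.~Degtyarev, I.~Itenberg, and A.~S.~Sert\"oz, \emph{Lines on
quartic surfaces}, Math. Ann. \textbf{368} (2017).

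\bibitem{DR} A.~Degtyarev and S.~Rams, \emph{Counting lines with Vinberg's
algorithm}, arXiv preprint, 2021.

\bibitem{DGS} P.~Delsarte, J.~M.~Goethals, and J.~J.~Seidel, \emph{Spherical
codes and designs}, Geom. Dedicata \textbf{6} (1977).

\bibitem{Elkies} N.~D.~Elkies, \emph{Upper bounds on the number of lines on a
surface}, lecture, 2017.

\bibitem{HT} B.~Hassett and Yu.~Tschinkel, \emph{Moving and ample cones of
holomorphic symplectic fourfolds}, Geom. Funct. Anal. \textbf{19} (2009).

\bibitem{HTK} B.~Hassett and Yu.~Tschinkel, \emph{Hodge theory and Lagrangian
planes on generalized Kummer fourfolds}, Mosc. Math. J. \textbf{13} (2013).

\bibitem{HM} G.~H\"ohn and G.~Mason, \emph{Finite groups of symplectic
automorphisms of hyperk\"ahler manifolds of type $K3^{[2]}$}, Bull. Inst. Math.
Acad. Sin. \textbf{14} (2019).

\bibitem{Huybrechts} D.~Huybrechts, \emph{Compact hyperk\"ahler manifolds: basic
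results}, Invent. Math. \textbf{135} (1999); erratum, \textbf{152} (2003).

\bibitem{Kaledin} D.~Kaledin, \emph{Symplectic singularities from the Poisson
point of view}, J. Reine Angew. Math. \textbf{600} (2006).

\bibitem{Kondo} S.~Kond\=o, \emph{Niemeier lattices, Mathieu groups, and finite
groups of symplectic automorphisms of $K3$ surfaces}, Duke Math. J.
\textbf{92} (1998).

\bibitem{Laza} R.~Laza, \emph{The moduli space of cubic fourfolds via the
period map}, Ann. of Math. \textbf{172} (2010).

\bibitem{Looijenga} E.~Looijenga, \emph{The period map for cubic fourfolds},
Invent. Math. \textbf{177} (2009).

\bibitem{MarkmanS} E.~Markman, \emph{A survey of Torelli and monodromy results
for holomorphic-symplectic varieties}, Complex and differential geometry,
Springer Proc. Math., vol.~8, 2011.

\bibitem{MarkmanP} E.~Markman, \emph{Prime exceptional divisors on holomorphic
symplectic varieties and monodromy reflections}, Kyoto J. Math. \textbf{53}
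(2013).

\bibitem{Mongardi} G.~Mongardi, \emph{A note on the K\"ahler and Mori cones of
hyperk\"ahler manifolds}, Asian J. Math. \textbf{19} (2015).

\bibitem{MTW} G.~Mongardi, K.~Tari, and M.~Wandel, \emph{Prime order
automorphisms of generalised Kummer fourfolds}, Manuscripta Math. \textbf{155}
(2018).

\bibitem{Musin} O.~R.~Musin, \emph{The kissing number in four dimensions},
Ann. of Math. \textbf{168} (2008).

\bibitem{Namikawa} Y.~Namikawa, \emph{Deformation theory of singular symplectic
$n$-folds}, Math. Ann. \textbf{319} (2001).

\bibitem{RS} S.~Rams and M.~Sch\"utt, \emph{64 lines on smooth quartic
surfaces}, Math. Ann. \textbf{362} (2015).

\bibitem{Segre} B.~Segre, \emph{The maximum number of lines lying on a quartic
surface}, Quart. J. Math. \textbf{14} (1943).

\bibitem{Voisin} C.~Voisin, \emph{Sur la stabilit\'e des sous-vari\'et\'es
lagrangiennes des vari\'et\'es symplectiques holomorphes}, Complex projective
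geometry, London Math. Soc. Lecture Note Ser., vol.~179, 1992.

\bibitem{Wawak} T.~Wawak, \emph{Very symmetric hyper-K\"ahler fourfolds},
arXiv:2212.02900.

\bibitem{WW} J.~Wierzba and J.~A.~Wi\'sniewski, \emph{Small contractions of
symplectic 4-folds}, Duke Math. J. \textbf{120} (2003).

\bibitem{Yoshioka} K.~Yoshioka, \emph{Bridgeland's stability and the positive
cone of the moduli spaces of stable objects on an abelian surface}, Adv. Stud.
Pure Math. \textbf{69} (2016).

\end{thebibliography}

\end{document}
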